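\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\ha}{\mathsf{h}}
\newcommand{\sfine}{\sigma_{\mathrm{f}}}
\newcommand{\scoarse}{\sigma_{\mathrm{c}}}
\DeclareMathOperator{\Asso}{Asso}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\diam}{diam}
\newcommand{\defn}[1]{\emph{#1}}

\subjclass[2020]{52B11, 52B05, 14T15}
\keywords{Associahedra, 2-associahedra, Polytopal realizations, Tropical hypersurfaces}

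\begin{document}

\title{Geometry of $2$-associahedra and categorical $n$-associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $2$-associahedron is the face poset of a convex polytope, as conjectured by Bottman. The proof also applies to all the categorical $n$-associahedra, which Backman, Bottman and Poliakova introduced and realized as complete fans.

The first level of our construction is the tropical associahedron of Ceballos, Padrol and Sarmiento, with its non-crossing heights replaced by tropical polynomials in new variables. Iterating this step exhibits each $n$-associahedron as a bounded cell of a tropical hypersurface, with explicit inequalities and vertex coordinates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \defn{associahedron} $K_r$ is the poset of bracketings of a word with $r$ letters. It records the ways in which $r$ points on a line can collide, and since the work of Stasheff~\cite{St} it has governed operations that are associative up to homotopy. It is also the face poset of a convex polytope.

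This paper concerns two generalizations. Bottman's \defn{$2$-associahedron} $W_\bfm$ is indexed by a nonzero vector $\bfm=(m_1,\dots,m_r)$ of nonnegative integers~\cite{Bo1}.\footnote{It is unrelated to the multiassociahedron of $2$-triangulations of a polygon, which sometimes goes by the same name.} It records the degenerations of $r$ vertical lines in the plane, with $m_i$ marked points on the $i$th line~\cite{Bo2}. These posets were introduced to organize the functors between Fukaya categories, in the way that associahedra organize a single Fukaya category; see the survey~\cite{AB}. The \defn{categorical $n$-associahedra} of Backman, Bottman and Poliakova~\cite{BBP} continue the pattern, with points on lines on planes, and so on, in~$\RR^n$.

We show that all these posets come from convex polytopes.

\subsection{Geometric realizations of the \texorpdfstring{$2$}{2}-associahedron}

Bottman proved that $W_\bfm$ is an abstract polytope of dimension $|\bfm|+r-3$, where $|\bfm|=\sum m_i$, and conjectured that it can be realized by a convex one (see~\cite{Bo1,BBP}). Two features set it apart from $K_r$. It is not simple in general, because several groups of points can collide along with the same group of lines. Moreover, points on different lines can pass each other, so their order is part of the data of a face. Our first result confirms the conjecture.

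\begin{theorem}[Theorem~\ref{thm:main} and Corollary~\ref{cor:slices}]\label{thm:intro2}
For $\bfm\neq(1)$, the $2$-associahedron $W_\bfm$ is the poset of nonempty faces of a rational convex polytope of dimension $|\bfm|+r-3$. This polytope can be described as:
\begin{enumerate}
\item a bounded cell of a tropical hypersurface;
\item the total space of a family of tropical associahedra, parametrized by a polytope, whose heights are tropical polynomials in the parameters.
\end{enumerate}
\end{theorem}

The remaining poset $W_{(1)}$ is a point.

The first level of our construction uses the work of Ceballos, Padrol and Sarmiento on $\nu$-Tamari lattices~\cite{CPS}. They encode brackets by vertices of a product of two simplices, and lift these by heights that penalize crossings. The associahedron is then the tropical cell dual to the brackets that every bracketing contains: the single letters and the whole word.

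The condition on their heights is open, so the heights may be allowed to vary. We let the height of a group of lines depend on the positions of the points on those lines, through a tropical polynomial whose terms are the ways of stacking these points into clusters. The facet of that group then breaks into several facets, one for each stacking, and the resulting body is convex because tropical polynomials are convex. The main work is to show that the clusters selected by different groups of lines fit together exactly as Bottman's axioms require.

\subsection{Categorical \texorpdfstring{$n$}{n}-associahedra}

The clusters have heights of their own, and these may also be allowed to vary. Hence the construction can be repeated. Categorical $n$-associahedra $\cK(\cT)$ are indexed by rooted plane trees $\cT$ of depth~$n$, and each repetition adds one level to the tree.

\begin{theorem}[Theorem~\ref{thm:main} and Proposition~\ref{prop:vertices}]\label{thm:intron}
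For every rooted plane tree $\cT$, the poset $\cK(\cT)$ is the poset of nonempty faces of a rational convex polytope. The coordinates of a vertex are computed, level by level, from sums over the brackets of the corresponding bracketing.
\end{theorem}

\subsection{Related constructions in the literature}

Bottman and Mavrides showed that $2$-associahedra are Eulerian~\cite{BM}. The strongest earlier result we know is that of Backman, Bottman and Poliakova~\cite{BBP}, who realized every $\cK(\cT)$ by a complete fan, the \emph{velocity fan}. They obtained polytopes for the special trees that they call concentrated. Earlier instances of that class are the multiplihedra $W_{(m,0)}$, realized by Forcey~\cite{Fo}, and the constrainahedra~\cite{BP,CP}. Our proof does not use the velocity fan, and we make no claim about the polytopality of that particular fan.

Several ingredients have been used before. The tropical associahedron of~\cite{CPS} goes back, in the classical case, to Rote, Santos and Streinu~\cite{RSS} and to Joswig and Kulas~\cite{JK}. Parameters that grow exponentially with the size of a bracket appear in Devadoss' graph associahedra~\cite{De}. The linear forms that we attach to ordered partitions are proportional to barycenters of faces of the permutahedron. Such normals occur in the realizations of Kapranov's permutoassociahedron~\cite{Ka} by Reiner and Ziegler~\cite{RZ} and by Gaiffi~\cite{Ga}. Finally, the cascades that index our inequalities are close relatives of the collisions that index the rays of the velocity fan.

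\subsection{Structure of the paper}

Section~\ref{sec:bracketings} defines the posets. Section~\ref{sec:asso} recalls the tropical associahedron and states Theorem~\ref{thm:step}, which adds one level to a bracketing. Its proof is completed in Section~\ref{sec:splittings}. The polytopes are assembled in Section~\ref{sec:realization}. Readers interested only in Bottman's conjecture may take $n=2$ throughout, and may want to start with Examples~\ref{ex:octagon} and~\ref{ex:111}.

\section{The poset of \texorpdfstring{$n$}{n}-bracketings}\label{sec:bracketings}

Fix a rooted plane tree $\cT$ of depth $n\geq1$ with $N\geq 2$ nodes. Its leaves may have any depth. Let $V_k$ be the set of nodes of depth $k$, and write $p\prec q$ if $p$ and $q$ are siblings and $p$ comes first.

\begin{definition}
A \defn{$k$-bracket} is a sequence $(A_0,\dots,A_k)$ of nonempty sets $A_l\subseteq V_l$ such that, for $l\geq1$, the parents of the nodes of $A_l$ lie in $A_{l-1}$, and $A_l$ meets the children of each node in a possibly empty interval. Its \defn{top} is $A_k$, and its \defn{base} is $(A_0,\dots,A_{k-1})$. We write $(A,C)$ for the bracket with base $A$ and top $C$.
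\end{definition}

The $k$-brackets are ordered by componentwise inclusion. The largest is $R_k=(V_0,\dots,V_k)$. The minimal ones are the paths $S_v$ from the root to the nodes $v\in V_k$. For a bracket $A$, let $E_A$ be the set of children of the nodes in its top.

\begin{definition}\label{def:bracketing}
The only \defn{$0$-bracketing} is $\cB_0=\{R_0\}$. A \defn{$k$-bracketing} consists of a $(k-1)$-bracketing, whose set of $(k-1)$-brackets we denote by $\cB_{k-1}$, and an \defn{extension} of it. This is a set $\cB_k$ of $k$-brackets, together with a strict partial order $<$ on each set
\[
\cC_A:=\{C\colon (A,C)\in\cB_k\},\qquad A\in\cB_{k-1},
\]
subject to the following conditions.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} The base of every bracket in $\cB_k$ lies in $\cB_{k-1}$.
\item\label{B2} Two brackets in $\cB_k$ whose tops intersect are nested.
\item\label{B3} $\cB_k$ contains $R_k$ and every $S_p$ with $p\in V_k$.
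\item\label{B4} The members of $\cC_A$ cover $E_A$. A member that properly contains another one is the union of the members that it properly contains.
\item\label{B5} Two distinct members of $\cC_A$ are comparable under $<$ if and only if they are disjoint. If $p\prec q$ are children of $v$, then $\{p\}<\{q\}$ in $\cC_{S_v}$. If $(A,C_i)\subseteq(A',C_i')$ are brackets of $\cB_k$ for $i=1,2$, and $C_1'<C_2'$ in $\cC_{A'}$, then $C_1<C_2$ in $\cC_A$.
\end{enumerate}
The \defn{categorical $n$-associahedron $\cK(\cT)$} is the set of $n$-bracketings, where $\cB\leq\cB'$ if all brackets and all relations $<$ of $\cB'$ are present in $\cB$.
\end{definition}

For $n=1$ this is $K_r$ with $r=|V_1|$. For $n=2$, regard $V_1$ as a set of lines and the $m_i$ children of the $i$th line as its marked points. Then Definition~\ref{def:bracketing} is Bottman's description of $W_\bfm$ by $2$-brackets~\cite{Bo1}. The passage to arbitrary depth is due to~\cite{BBP}.

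Minimality in $\cC_A$ will always refer to inclusion. By \ref{B2} and \ref{B4}, the minimal members of $\cC_A$ partition $E_A$, and every member is a union of minimal ones. In particular,
\begin{equation}\label{eq:complete}
\text{pairwise disjoint members of $\cC_A$ extend to a partition of $E_A$ into members.}
\end{equation}
A bracket $(A,C)\in\cB_k$ is \defn{compound} if $C$ is not minimal in $\cC_A$. The \defn{parts} of a bracket $\beta\in\cB_k$ are the maximal brackets of $\cB_k$ properly contained in $\beta$.

\begin{lemma}\label{lem:tree}
Under inclusion, $\cB_k$ is a tree with root $R_k$ and leaves $S_p$, $p\in V_k$. If $\beta=(A,C)$ is not a leaf, then the tops of its parts partition $C$. Moreover:
\begin{enumerate}
\item if $\beta$ is compound, it has at least two parts, and they all have base $A$;
\item otherwise, the base of each part of $\beta$ is a part of $A$.
\end{enumerate}
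\end{lemma}

\begin{proof}
By \ref{B2} and \ref{B3}, the brackets whose top contains a given node $p$ form a chain from $S_p$ to $R_k$. This gives the first two assertions. Let $(A',C')$ be a part of $\beta$, and let $p\in C'$. Then $(A',C')$ is the predecessor of $\beta$ in the chain of $p$.

If $\beta$ is compound, then by \ref{B4} this chain has a bracket with base $A$ strictly below $\beta$. Hence $A'=A$ and $C'\subsetneq C$. If $\beta$ is not compound, then $A'\subsetneq A$. Let $A''$ be the part of $A$ that contains $A'$. By \ref{B4}, the chain has a bracket with base $A''$. It lies strictly below $\beta$, so $A''\subseteq A'$ and $A'=A''$.
\end{proof}

\section{The tropical associahedron}\label{sec:asso}

Identify $V_1$ with $\{1,\dots,r\}$ and $1$-brackets with intervals $[i,j]$. A real function $\eta$ on intervals, vanishing on singletons, is \defn{non-crossing} if
\[
\eta[i,j']+\eta[i',j]>\eta[i,j]+\eta[i',j']\qquad\text{for all } i<i'\leq j<j'.
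\]
Let $\Asso(\eta)$ be the set of $x\in\RR^r$ with coordinate sum zero such that
\begin{equation}\label{eq:asso}
x_j-x_i\geq\eta[i,j]\quad\text{for all } i\leq j,\qquad x_r-x_1=\eta[1,r].
\end{equation}
The next statement is the classical case of the tropical realization in~\cite{CPS}, with the signs of coordinates and heights reversed.

\begin{theorem}[{\cite[Section~5]{CPS}, see also \cite{RSS}}]\label{thm:CPS}
If $\eta$ is non-crossing, then $\Asso(\eta)$ is a polytope. As $x$ ranges over it, the families $\{[i,j]\colon x_j-x_i=\eta[i,j]\}$ are exactly the $1$-bracketings.
\end{theorem}

We restate this as an optimization problem that makes sense at every level.

\begin{definition}\label{def:splitting}
A \defn{splitting} of a $(k-1)$-bracket $A$ is an ordered partition $\pi=(C_1,\dots,C_m)$ of $E_A$ into nonempty blocks such that, whenever $p\prec q$, the block of $p$ does not come after the block of $q$. If $E_A$ is empty, then $m=0$. For $y\in\RR^{V_k}$, put
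\[
\lambda_\pi(y):=
\begin{cases}
\displaystyle\sum_{i<m}\bigl(y_{\min C_{i+1}}-y_{\max C_i}\bigr)&\text{if }k=1,\\[3ex]
\displaystyle\sum_{i<j}\ \sum_{p\in C_i,\ q\in C_j}(y_q-y_p)&\text{if }k\geq2.
\end{cases}
\]
\end{definition}

For $k\geq2$ a block has no distinguished first or last node, which is why we sum over all pairs. We use the same formulas for a run $\rho$ of consecutive blocks of $\pi$. If $U$ is the union of such a run, then $(A,U)$ is a bracket, and merging $\rho$ into the single block $U$ gives a splitting $\pi'$ with
\begin{equation}\label{eq:additive}
\lambda_\pi=\lambda_{\pi'}+\lambda_\rho.
\end{equation}

A positive function $H$ on $k$-brackets is \defn{steep} if $H(\beta')\geq N^6H(\beta)$ whenever $\beta\subsetneq\beta'$. Given $H$ and $y$, the \defn{value} of a splitting $\pi$ of $A$ is
\[
\lambda_\pi(y)+\sum_{C\in\pi}H(A,C),
\]
and $\pi$ is \defn{optimal} if no splitting of $A$ has a larger value. We say that $y$ is \defn{anchored} for $H$ if
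\begin{itemize}
\item the splitting of $R_{k-1}$ with a single block is optimal, and
\item for each $v\in V_{k-1}$, the splitting of $S_v$ into singletons is optimal.
\end{itemize}
These notions do not change when a constant is added to all coordinates of $y$. We write $C<_yC'$ if $y_p<y_q$ for all $p\in C$ and $q\in C'$.

\begin{theorem}\label{thm:step}
Let $1\leq k\leq n$, let $H$ be a steep function on $k$-brackets, and let $\cB$ be a $(k-1)$-bracketing.
\begin{enumerate}
\item\label{it:sound} Let $y$ be anchored. For $A\in\cB_{k-1}$, let $\cC_A$ be the set of blocks of optimal splittings of $A$, ordered by $<_y$. These sets extend $\cB$ to a $k$-bracketing $\cB[y]$. The optimal splittings of $A$ are exactly the partitions of $E_A$ into members of $\cC_A$, listed in increasing order.
\item\label{it:complete} Every $k$-bracketing that extends $\cB$ equals $\cB[y]$ for some anchored $y$.
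\end{enumerate}
\end{theorem}

\begin{proof}[Proof for $k=1$]
Put
\begin{equation}\label{eq:eta}
\eta[i,j]:=H[i,j]-\sum_{l=i}^jH[l,l].
\end{equation}
The sums cancel in the non-crossing inequality, which then follows from steepness. The value of the splitting into singletons exceeds the value of $\pi$ by
\[
\sum_{[i,j]\in\pi}\bigl(y_j-y_i-\eta[i,j]\bigr).
\]
Every interval can be completed to a splitting by singletons. Hence $y$ is anchored if and only if it satisfies~\eqref{eq:asso}. In that case a splitting is optimal if and only if all its blocks give equalities in~\eqref{eq:asso}. Since $\eta[i,i+1]>0$, the order $<_y$ is the usual order of disjoint intervals. Both statements now follow from Theorem~\ref{thm:CPS}.
\end{proof}

\section{Optimal splittings}\label{sec:splittings}

In this section we prove Theorem~\ref{thm:step} for $k\geq2$, one statement in each subsection. Fix a steep function $H$ on $k$-brackets. If $\beta_1,\dots,\beta_m\subsetneq\beta$ have disjoint tops, then $m\leq N$, and so
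\begin{equation}\label{eq:small}
H(\beta_1)+\dots+H(\beta_m)\leq N^{-5}H(\beta)<\tfrac12H(\beta).
\end{equation}
For $y\in\RR^{V_k}$ and nonempty $C\subseteq V_k$, let $\diam C$ be the largest difference between two coordinates indexed by $C$, and put
\[
w(C):=\sum_{\{p,q\}\subseteq C}|y_p-y_q|,\qquad g_A(C):=H(A,C)-w(C).
\]
Then $\diam C\leq w(C)\leq\frac12N^2\diam C$.

We call $y$ \defn{increasing} if $y_p<y_q$ whenever $p\prec q$. An ordered partition $(C_1,\dots,C_m)$ is \defn{sorted} if $C_1<_y\dots<_yC_m$. If $y$ is increasing, then every sorted partition $\pi$ of $E_A$ is a splitting, and its value is
\begin{equation}\label{eq:sorted}
w(E_A)+\sum_{C\in\pi}g_A(C).
\end{equation}

\subsection{Optimal splittings form a bracketing}

\begin{lemma}\label{lem:optimal}
Let $\pi$ be an optimal splitting of a $(k-1)$-bracket $A$.
\begin{enumerate}[label=(\alph*)]
\item\label{it:merge} If $\rho$ is a run of at least two consecutive blocks with union $U$, then $\lambda_\rho(y)>\frac12H(A,U)$. In particular, anchored points are increasing.
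\item\label{it:break} If $y$ is increasing, then $w(C)\leq H(A,C)$ for all $C\in\pi$, and $\pi$ is sorted.
\end{enumerate}
\end{lemma}

\begin{proof}
Merging $\rho$ does not increase the value. By~\eqref{eq:additive} and~\eqref{eq:small},
\[
\lambda_\rho(y)\geq H(A,U)-\sum_{C\in\rho}H(A,C)>\tfrac12H(A,U).
\]
If $y$ is anchored, this applies to any two consecutive children of a node $v$, with $A=S_v$. This proves~\ref{it:merge}.

Now let $y$ be increasing. Replacing a block $C$ by its singletons, in weakly increasing order of their coordinates, gives a splitting. The value changes by $w(C)+\sum_{p\in C}H(A,\{p\})-H(A,C)$, which cannot be positive. Hence $w(C)\leq H(A,C)$.

Let $C,C'$ be consecutive blocks with union $U$. By~\ref{it:merge}, there are $p\in C$ and $q\in C'$ with $y_q-y_p>N^{-2}H(A,U)$. Both blocks have diameter at most $N^{-6}H(A,U)$. Since $N^{-2}>2N^{-6}$, we get $C<_yC'$.
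\end{proof}

The next lemma takes the place of the non-crossing inequality.

\begin{lemma}\label{lem:uncross}
Let $y$ be increasing and let $A\subseteq A'$ be $(k-1)$-brackets. Let $C$ be a block of an optimal splitting of $A$, and let $\pi'$ be an optimal splitting of $A'$. Then either $C$ is contained in a block of $\pi'$, or $A=A'$ and $C$ is a union of consecutive blocks of $\pi'$.
\end{lemma}

\begin{proof}
We have $C\subseteq E_A\subseteq E_{A'}$. Suppose that $C$ meets at least two blocks of $\pi'$. Let $\rho$ be the run from the first to the last block meeting $C$, and let $U$ be its union. We must show that $(A,C)=(A',U)$.

Otherwise $(A,C)\subsetneq(A',U)$. By Lemma~\ref{lem:optimal}\ref{it:break} and steepness, the set $C$ and the two extreme blocks of $\rho$ all have diameter at most $N^{-6}H(A',U)$. As $\rho$ is sorted and $C$ meets both extreme blocks, $\diam U\leq3N^{-6}H(A',U)$. Therefore
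\[
\lambda_\rho(y)\leq w(U)\leq\tfrac32N^{-4}H(A',U)<\tfrac12H(A',U),
\]
which contradicts Lemma~\ref{lem:optimal}\ref{it:merge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}\eqref{it:sound}]
By Lemma~\ref{lem:optimal}, $y$ is increasing and all optimal splittings are sorted. Fix $A\in\cB_{k-1}$ and an optimal splitting $\pi_0$ of $A$ with as many blocks as possible. Let $\pi$ be any optimal splitting of $A$.

By Lemma~\ref{lem:uncross}, $E_A$ is a disjoint union of sets $U$, each of which is a block of one of $\pi,\pi_0$ and a union of consecutive blocks of the other. Exchange the blocks inside one such $U$ between $\pi$ and $\pi_0$. We obtain two sorted splittings, and by~\eqref{eq:sorted} the sum of the two values is unchanged. So both are optimal. By the choice of $\pi_0$, the set $U$ is a block of $\pi$, and comparing values gives
\[
g_A(U)=\sum_{D\in\pi_0,\ D\subseteq U}g_A(D).
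\]
Thus every member of $\cC_A$ is a union of consecutive blocks of $\pi_0$ and satisfies this identity. It follows that disjoint members are comparable under $<_y$. It also follows that every partition of $E_A$ into members, once sorted, has the same value as $\pi_0$. This is the asserted description of the optimal splittings.

It remains to check the axioms. Condition \ref{B1} holds by construction, and \ref{B3} holds because $y$ is anchored. If the tops of $(A,C)$ and $(A',C')$ share a node, then the tops of $A$ and $A'$ share its parent. So $A$ and $A'$ are nested, and Lemma~\ref{lem:uncross} gives \ref{B2}. The members of $\cC_A$ cover $E_A$. If $C'\subsetneq C$ in $\cC_A$, apply Lemma~\ref{lem:uncross} to $C$ and an optimal splitting containing $C'$; this gives the rest of \ref{B4}. The first clause of \ref{B5} was shown above. The second holds because $y$ is increasing, and the third because $<_y$ passes to nonempty subsets.
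\end{proof}

\subsection{Every bracketing occurs}

Fix an extension $\cB_k$ of $\cB$, with its ordered sets $\cC_A$. For each bracket of $\cB_k$ that is not a leaf, list its parts so that those with a common base appear in increasing order of their tops. This is possible by \ref{B5}, since these tops are disjoint.

\begin{lemma}\label{lem:point}
There is a point $y\in\RR^{V_k}$ with the following properties, for every $\beta=(A,C)\in\cB_k$. Here $C_1,\dots,C_m$ are the tops of the parts of $\beta$, in the chosen order.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If $p\in C_i$ and $q\in C_j$ with $i<j$, then $y_q-y_p>N^{-6}H(\beta)$.
\item\label{P2} If $\beta$ is not compound, then $g_A(C)\geq\frac12H(\beta)$.
\item\label{P3} If $\beta$ is compound, then $g_A(C)=g_A(C_1)+\dots+g_A(C_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work from the leaves of $\cB_k$ to its root, fixing the coordinates in the top of each bracket up to a common translation. For a leaf there is nothing to choose, and $w(C)=0$. Note that \ref{P2} and \ref{P3} inductively give $w(C)\leq H(\beta)$.

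Suppose that the parts $\beta_1,\dots,\beta_m$ of $\beta$ have been treated. Then $\diam C_i\leq H(\beta_i)\leq N^{-6}H(\beta)$. For a parameter $t$, translate the coordinates in $C_i$ so that the smallest one is $it$. Put $t_0:=N^{-3}H(\beta)$. Since $N^3>2$, property \ref{P1} holds for all $t\geq t_0$. For $t=t_0$ we have $\diam C\leq Nt_0$, and hence $w(C)\leq\frac12H(\beta)$. If $\beta$ is not compound, we take $t=t_0$ and obtain \ref{P2}.

If $\beta$ is compound, then $m\geq2$ and all its parts have base $A$. The number $\lambda_{(C_1,\dots,C_m)}(y)$ is a strictly increasing affine function of $t$, and it is at most $\frac12H(\beta)$ at $t_0$. By~\eqref{eq:small}, there is a $t\geq t_0$ for which it equals $H(\beta)-\sum_iH(\beta_i)$. For this $t$ we have $w(C)=\lambda_{(C_1,\dots,C_m)}(y)+\sum_iw(C_i)$, which gives \ref{P3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}\eqref{it:complete}]
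Take $y$ as in Lemma~\ref{lem:point}, and fix $A\in\cB_{k-1}$.

\smallskip
\emph{The orders agree.} Let $C<C'$ in $\cC_A$, and let $\beta$ be the smallest bracket of $\cB_k$ containing $(A,C)$ and $(A,C')$. These lie in two different parts $\beta_i$ and $\beta_j$ of $\beta$, respectively. By Lemma~\ref{lem:tree}, the bases of $\beta_i$ and $\beta_j$ are equal or have disjoint tops. Both contain $A$, so they are equal. By \ref{B5}, the top of $\beta_i$ precedes that of $\beta_j$. Hence $i<j$, and \ref{P1} gives $C<_yC'$. So $<$ and $<_y$ coincide on $\cC_A$. The cases $A=S_v$ show that $y$ is increasing.

\smallskip
\emph{The blocks of optimal splittings lie in $\cC_A$.} Let $\pi$ be an optimal splitting of $A$, and suppose that it has a block $D\notin\cC_A$. By \ref{B2} and \ref{B3}, there is a smallest bracket $\beta=(A',C)\in\cB_k$ containing $(A,D)$. The containment is proper, so $\beta$ is not a leaf, and Lemma~\ref{lem:optimal}\ref{it:break} gives
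\[
\diam D\leq H(A,D)\leq N^{-6}H(\beta).
\]
By \ref{P1}, $D$ lies in the top of a single part of $\beta$. Let $A''$ be the base of this part. The tops of $A$ and $A''$ intersect, so these brackets are nested. The minimality of $\beta$ excludes $A\subseteq A''$. Thus $A''\subsetneq A\subseteq A'$. By Lemma~\ref{lem:tree}, $\beta$ is not compound and $A'=A$.

We have shown that each block of $\pi$ is a member of $\cC_A$ or a proper subset of a minimal member. Consequently, the minimal member $C\supsetneq D$ is a union of at least two blocks of $\pi$. These blocks are consecutive, because $\pi$ is sorted and the minimal members of $\cC_A$ are totally ordered by $<_y$. By~\eqref{eq:small}, their contributions to~\eqref{eq:sorted} add up to less than $\frac12H(\beta)$, whereas $g_A(C)\geq\frac12H(\beta)$ by \ref{P2}. Merging them increases the value, a contradiction.

\smallskip
\emph{All members occur.} By \ref{P3} and~\eqref{eq:sorted}, every sorted partition of $E_A$ into members of $\cC_A$ has the same value as the partition into minimal members. One of them is optimal by the previous step, so all of them are. By~\eqref{eq:complete}, $\cC_A$ is exactly the set of blocks of optimal splittings. Finally, $y$ is anchored by \ref{B3}.
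\end{proof}

\section{A tropical realization of the \texorpdfstring{$n$}{n}-associahedron}\label{sec:realization}

A \defn{tropical polynomial} is a maximum of finitely many affine functions with integer slopes, called its terms. Its \defn{tropical hypersurface} is the locus where terms with different slopes attain the maximum together. We work in the space
\[
X:=\Bigl\{x=(x^1,\dots,x^n)\colon x^k\in\RR^{V_k},\ \sum_{p\in V_k}x^k_p=0\Bigr\},
\]
of dimension $\sum_{k}(|V_k|-1)=N-n-1$. If a $k$-bracket $A$ has $|A|$ nodes in total, its \defn{height} is
\[
\ha(A):=\theta^{\,|A|+N(n-k)},\qquad\text{where }\theta:=2N^6.
\]
Put $\Psi_A:=\ha(A)$ for every $n$-bracket $A$. For $k=n,\dots,1$ and every $(k-1)$-bracket $A$, put
\begin{equation}\label{eq:psi}
\Psi_A(x):=\ha(A)+\max_\pi\Bigl(\lambda_\pi(x^k)+\sum_{C\in\pi}\Psi_{(A,C)}(x)\Bigr),
\end{equation}
where $\pi$ ranges over the splittings of $A$. We write $H_k^x$ for the function $\beta\mapsto\Psi_\beta(x)$ on $k$-brackets. It depends only on $x^{k+1},\dots,x^n$.

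Each $\Psi_A$ is a tropical polynomial. Its terms are indexed by the \defn{cascades} of $A$: a cascade consists of a splitting $\pi$ of $A$ and a cascade of $(A,C)$ for each $C\in\pi$, with nothing to choose for an $n$-bracket. The term $\ell_\sigma$ of a cascade $\sigma$ is the sum of the heights of its brackets and the forms $\lambda_\pi$ of its splittings. By induction, $\ell_\sigma(x)=\Psi_A(x)$ if and only if every splitting in $\sigma$ is optimal, with respect to the point $x^k$ and the function $H^x_k$ of its level.

Two cascades of $R_0$ are distinguished. The coarsest one, $\scoarse$, always uses a single block, and its brackets are the $R_k$. The finest one, $\sfine$, always uses singletons, and its brackets are the $S_v$.

\begin{definition}\label{def:polytope}
The \defn{tropical $n$-associahedron} of $\cT$ is the cell
\[
P(\cT):=\bigl\{x\in X\colon \ell_{\scoarse}(x)=\ell_{\sfine}(x)=\Psi_{R_0}(x)\bigr\}.
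\]
Equivalently, $x\in P(\cT)$ if and only if $x^k$ is anchored for $H_k^x$ for every $k$.
\end{definition}

\begin{theorem}\label{thm:main}
$P(\cT)$ is a rational convex polytope whose poset of nonempty faces is isomorphic to $\cK(\cT)$. If $\cT$ is not a path, then $P(\cT)$ lies in the tropical hypersurface of $\Psi_{R_0}$ and has dimension $N-n-2$.
\end{theorem}

To apply Theorem~\ref{thm:step}, we need to know that the deeper levels do not disturb the heights too much.

\begin{lemma}\label{lem:steep}
Let $1\leq k\leq n$, and suppose that $x^l$ is anchored for $H^x_l$ for all $l>k$. Then $\ha\leq H_k^x\leq2\ha$ on $k$-brackets, and $H_k^x$ is steep.
\end{lemma}

\begin{proof}
The bounds imply steepness, since $\ha(\beta')\geq2N^6\ha(\beta)$ for $\beta\subsetneq\beta'$. We prove them by downward induction on $k$. For $k=n$ we have $H_n^x=\ha$.

Let $k<n$. By induction, $H^x_{k+1}$ is steep and is bounded by $b:=2\theta^{N(n-k)}$. Lemma~\ref{lem:optimal}, applied to $x^{k+1}$ and the splitting of $R_k$ with one block, gives $w(V_{k+1})\leq b$. Hence every splitting of a $k$-bracket $A$ has value at most
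\[
w(V_{k+1})+Nb\leq(N+1)b\leq\theta^{1+N(n-k)}\leq\ha(A).
\]
The splitting with at most one block has nonnegative value. So the maximum that defines $\Psi_A(x)-\ha(A)$ lies between $0$ and $\ha(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $P(\cT)$ is the rational polyhedron defined by
\begin{equation}\label{eq:ineq}
\ell_{\scoarse}=\ell_{\sfine},\qquad\ell_\sigma\leq\ell_{\sfine}\quad\text{for all cascades $\sigma$ of $R_0$}.
\end{equation}
At each of its points, all the functions $H^x_k$ are steep and at most $2\ha$, by Lemma~\ref{lem:steep}. The coordinates of $x^k$ therefore differ by at most $2\ha(R_k)$. This follows from Lemma~\ref{lem:optimal}\ref{it:break} if $k\geq2$, and from~\eqref{eq:asso} and~\eqref{eq:eta} if $k=1$. So $P(\cT)$ is bounded.

\smallskip
\emph{Points and bracketings.} By Theorem~\ref{thm:step}\eqref{it:sound}, each $x\in P(\cT)$ determines an $n$-bracketing
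\[
\cB(x):=\{R_0\}[x^1][x^2]\cdots[x^n],
\]
where the $k$th extension is taken with respect to $H_k^x$. Conversely, let $\cB$ be an $n$-bracketing, and let $\cB_{\leq k}$ be its underlying $k$-bracketing. We choose $x^n,\dots,x^1$ in this order. Once anchored points $x^n,\dots,x^{k+1}$ have been chosen, $H_k^x$ is determined, and it is steep by Lemma~\ref{lem:steep}. Theorem~\ref{thm:step}\eqref{it:complete} gives an anchored point $x^k$ with $\cB_{\leq k-1}[x^k]=\cB_{\leq k}$, which we translate to have sum zero. The resulting point $x$ lies in $P(\cT)$, and $\cB(x)=\cB$.

\smallskip
\emph{The order.} Let $\Opt(x)$ be the set of cascades that give equalities in~\eqref{eq:ineq}, and let $F(x)$ be the smallest face containing $x$. As for any polyhedron, $F(x)\subseteq F(x')$ if and only if $\Opt(x)\supseteq\Opt(x')$. We claim that this is equivalent to $\cB(x)\leq\cB(x')$.

By Theorem~\ref{thm:step}\eqref{it:sound}, a cascade is in $\Opt(x)$ if and only if its brackets belong to $\cB(x)$ and its splittings are increasing for the orders of $\cB(x)$. So $\cB(x)\leq\cB(x')$ implies $\Opt(x)\supseteq\Opt(x')$.

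For the converse, let $A$ be a bracket of $\cB(x')$ of level less than $n$. Every optimal splitting of $A$ at $x'$ occurs in some cascade of $\Opt(x')$. Indeed, $A$ is reached from $R_0$ by a sequence of optimal splittings, and the rest of the cascade can be filled with arbitrary optimal splittings. By~\eqref{eq:complete}, any member of $\cC_A$, and any two disjoint members, occur in an optimal splitting of $A$. Thus each bracket and each relation of $\cB(x')$ appears in a cascade of $\Opt(x')$. If $\Opt(x)\supseteq\Opt(x')$, it is therefore present in $\cB(x)$.

This proves the claim, and shows that $F(x)\mapsto\cB(x)$ is a well-defined isomorphism onto $\cK(\cT)$.

\smallskip
\emph{The dimension.} The brackets $R_k$ and $S_v$ alone form an $n$-bracketing. At a point $x$ with this bracketing, $\Opt(x)=\{\scoarse,\sfine\}$. Indeed, the only choice occurs at the first level with more than one node, and it determines all later splittings. If $\cT$ is not a path, then $\ell_{\sfine}$ is not constant on $X$, whereas $\ell_{\scoarse}$ is constant. Hence $P(\cT)$ lies in the tropical hypersurface and has codimension one in $X$.
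\end{proof}

\subsection{Coordinates of the vertices}

Call an $n$-bracketing \defn{binary} if, at every level $k\geq1$, each compound bracket has two parts and each other bracket has at most one part.

\begin{proposition}\label{prop:vertices}
The vertices of $P(\cT)$ correspond to the binary bracketings. The vertex $x$ of a binary bracketing $\cB$ is computed in the order $x^n,\dots,x^1$, as follows. For a compound bracket $\beta=(A,C)\in\cB_k$ whose parts have tops $C_1<C_2$, put
\[
\mu_\beta:=H_k^x(A,C)-H_k^x(A,C_1)-H_k^x(A,C_2).
\]
If $k=1$, then $x^1_{\min C_2}-x^1_{\max C_1}=\mu_\beta$. If $k\geq2$, then
\begin{equation}\label{eq:vertex}
x^k_p=\sum_{\beta}\pm\frac{\mu_\beta}{|C|\,|C_i|}.
\end{equation}
The sum is over the compound brackets $\beta$ on the path from $S_p$ to $R_k$ in $\cB_k$. The index $i$ is determined by $p\in C_i$, and the sign is negative for $i=1$ and positive for $i=2$.
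\end{proposition}

\begin{proof}
Let $\cB$ be any $n$-bracketing. For a bracket $A$ of $\cB$, let $\varphi_A$ be the term of the cascade of $A$ that always splits into minimal members, in increasing order. For a compound bracket $\beta$ with parts $\beta_1,\dots,\beta_m$ and tops $C_1<\dots<C_m$, put
\[
e_\beta:=\varphi_\beta-\lambda_{(C_1,\dots,C_m)}-\sum_i\varphi_{\beta_i}.
\]
Consider a cascade of $A$ that uses the brackets and orders of $\cB$. Its term is congruent to $\varphi_A$ modulo the linear span of the $e_\beta$. To see this, use downward induction to replace the term of each block $C$ by $\varphi_{(A,C)}$, and then refine the non-minimal blocks one at a time using~\eqref{eq:additive}. Hence the codimension in $X$ of the face of $\cB$ is at most the number of compound brackets.

The tree $\cB_k$ has $|V_k|$ leaves. By Lemma~\ref{lem:tree}, it has at most $|V_k|-1$ compound brackets, and equality holds at every level if and only if $\cB$ is binary. So the bracketing of a vertex is binary.

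Now let $\cB(x)=\cB$ be binary. By~\eqref{eq:complete} and Theorem~\ref{thm:step}\eqref{it:sound}, there are two optimal splittings of $A$ that differ only by replacing $C$ with $C_1,C_2$. Comparing their values gives $\lambda_{(C_1,C_2)}(x^k)=\mu_\beta$. For $k=1$ this is the asserted formula. For $k\geq2$ it says that the means of $x^k$ over $C_2$ and over $C_1$ differ by $\mu_\beta/(|C_1||C_2|)$. So the mean over $C_i$ minus the mean over $C$ is the summand in~\eqref{eq:vertex}. Brackets with a single part do not change the top, and the mean over $V_k$ is zero, so the sum telescopes to $x^k_p$. These formulas determine $x$, which is therefore a vertex.
\end{proof}

\subsection{The \texorpdfstring{$2$}{2}-associahedron and its slices}

Let $n=2$, and write $(x,y)$ for $(x^1,x^2)$. Here $N=1+r+|\bfm|$, so $N-n-2=|\bfm|+r-3$. Let $Q$ be the polytope of points $y$ with sum zero that are anchored for $\ha$, and put
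\[
\eta_y[i,j]:=\Psi_{[i,j]}(y)-\sum_{l=i}^j\Psi_{[l,l]}(y).
\]

\begin{corollary}\label{cor:slices}
On $Q$, each $\eta_y[i,j]$ agrees with a tropical polynomial in $y$, and $\eta_y$ is non-crossing. The $2$-associahedron $W_\bfm$ is realized by
\[
P(\cT)=\{(x,y)\colon y\in Q,\ x\in\Asso(\eta_y)\}.
\]
The forgetful map $W_\bfm\to K_r$ sends the smallest face containing $(x,y)$ to the smallest face of $\Asso(\eta_y)$ containing $x$.
\end{corollary}

\begin{proof}
On $Q$, the maximum in $\Psi_{[l,l]}$ is attained by the splitting into singletons, so $\Psi_{[l,l]}$ is affine there. The other assertions follow from Theorem~\ref{thm:main}, Lemma~\ref{lem:steep} and the proof of Theorem~\ref{thm:step} for $k=1$.
\end{proof}

\begin{example}\label{ex:octagon}
Let $\bfm=(2,1)$, with points $a\prec b$ on the first line and $c$ on the second. Each slice $\Asso(\eta_y)$ is a point, and $P(\cT)$ is affinely isomorphic to $Q$. The first line gives the inequality $y_b-y_a\geq s$, and the seven splittings of $R_1$ with more than one block give
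\[
\begin{array}{llll}
a|b|c: & 2(y_c-y_a)\leq u, \qquad& ab|c,\ c|ab: & \pm3y_c\leq u-t,\\
a|c|b: & 2(y_b-y_a)\leq u, & a|bc: & -3y_a\leq u-t,\\
c|a|b: & 2(y_b-y_c)\leq u, & ac|b: & 3y_b\leq u-t.
\end{array}
\]
Our heights give $(s,t,u)=(\theta^4-2\theta^3,\ \theta^5-2\theta^4,\ \theta^6-3\theta^4)$, but here $(s,t,u)=(2,4,22)$ already works. It yields the octagon whose vertices $(y_a,y_b,y_c)$ are, in cyclic order,
\begin{gather*}
(-4,-2,6),\quad(-5,-1,6),\quad(-6,1,5),\quad(-6,5,1),\\
(-5,6,-1),\quad(-1,6,-5),\quad(1,5,-6),\quad(2,4,-6).
\end{gather*}
\end{example}

\begin{example}\label{ex:111}
Let $\bfm=(1,1,1)$, with points $a,b,c$. Now $Q$ is a dodecagon, the two-dimensional permutoassociahedron, and the slices are segments. With constant heights $\eta$ we would get a prism over $Q$. However, up to an additive constant,
\[
\eta_y[1,2]=\max\bigl(y_b-y_a,\ y_a-y_b,\ \theta^5-2\theta^4\bigr),
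\]
and similarly for $\eta_y[2,3]$. So each base of the prism is bent along two parallel chords and breaks into three facets. The result has $32$ vertices, $48$ edges and $18$ facets.

In particular, three different facets lie over each vertex of $K_3$. So the forgetful map cannot be induced by a linear projection in any realization of $W_{(1,1,1)}$, which is why it appears through slices in Corollary~\ref{cor:slices}.
\end{example}

\begin{question}
We made no effort to keep the heights small. Does $\cK(\cT)$ have a realization with integer vertex coordinates bounded by a polynomial in $N$?
\end{question}

\end{document}
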